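\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\title{Exact Exponents for Projected Frequency Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A table with $d$ columns is read once, and afterwards we are asked how often a pattern occurs on a chosen subset of the columns. Cormode, Dickens and Woodruff showed that problems of this kind need space polynomial in $N=2^d$, and asked for the exact polynomial. We find it for frequency estimation with $\ell_2$ error: on binary data the one-pass space complexity is
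\[
\tilde\Theta\big((4-2\sqrt2)^d\big)=\tilde\Theta\big(N^{0.2284\ldots}\big).
\]
Our bounds match for every alphabet and every family of permitted column sets. For summaries that may be built offline, they match for every $\ell_p$ with $p>1$. We also locate the approximation factor at which summaries for projected $F_p$ shrink from exponential to polynomial size; on binary data it is $N^{|p-1|/8}$. Over large alphabets the optimal summary size for $F_p$ equals, up to polynomial factors, the size of the largest binary code of a corresponding distance.
\end{abstract}

\section{Introduction}

An analyst who summarizes a wide table rarely knows which of its attributes will matter later. Standard sketches need this information in advance, since they hash the relevant part of each row on arrival. Keeping a sketch for every combination of $d$ attributes multiplies the space by $N=2^d$. Yet overlapping projections of one table are strongly related, and it is natural to ask how much of this factor must be paid.

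Cormode, Dickens and Woodruff~\cite{CDW} formalized the question as \emph{projected frequency estimation}. They proved $2^{\Omega(d)}$ lower bounds for frequency moments, heavy hitters and sampling, and gave algorithms that use space $N^{c'}$, $c'<1$, at the price of an approximation factor $N^{c}$. They left open the true dependence on $N$. We determine it for $\ell_2$ frequency estimation in streams and for $\ell_p$ frequency estimation from summaries, and we give tight results for summaries that approximate the moments. The questions arise in at least two settings.

\begin{itemize}
\item \textbf{Finding large groups.} An audit or a traffic monitor looks for over-represented combinations of values on attributes chosen after the fact. A small uniform sample finds only groups that hold a sizeable fraction of all rows. The $\ell_2$ guarantee can find a group of $\sqrt n$ rows among $n$ others.
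\item \textbf{Query planning.} The number of groups and the self-join size on a set of attributes are the projected $F_0$ and $F_2$. A planner can scan the table to build its statistics, but must keep them small and must serve arbitrary attribute sets.
\end{itemize}

\section{Preliminaries and Definitions}

The input $A\in[Q]^{n\times d}$ has rows $x_1,\dots,x_n$ over $[Q]=\{0,\dots,Q-1\}$, where $Q\ge2$. For $C\subseteq[d]$ and $y\in[Q]^C$, the \emph{cell} of $(C,y)$ consists of the rows whose restriction to $C$ is $y$. Rows are identified by their indices, so equal rows count separately. We write $f^C(y)$ for the size of the cell and $F_p(C)=\sum_y f^C(y)^p$, with $0^0=0$. The \emph{agreement set} $E_{st}$ is the set of columns on which $x_s$ and $x_t$ agree, so that
\begin{equation}\label{eq:pairs}
F_2(C)=|\{(s,t):C\subseteq E_{st}\}|.
\end{equation}
We often use the following form of Jensen's inequality. If $a>0$ is split into $r$ nonnegative parts $a_i$, then
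\begin{equation}\label{eq:split}
\textstyle\sum_i a_i^p\ \text{ lies between }\ a^p\ \text{ and }\ a^pr^{1-p}.
\end{equation}

\medskip\noindent\textbf{Computational Model.}
A nonempty \emph{workload} $\cV\subseteq2^{[d]}$ of permitted queries is fixed in advance, and membership in it can be tested for free. The \emph{full workload} is $2^{[d]}$, and $\cV_k$ denotes the members of $\cV$ of size $k$. A \emph{summary} is a string computed from $A$, possibly at random, from which a query $C\in\cV$ is later answered. A \emph{one-pass algorithm} must build its summary while reading the rows once, in a fixed but arbitrary order. It knows an upper bound on the number of rows, also written $n$, and is charged for all its working memory. Lower bounds for summaries apply to one-pass algorithms. We do not restrict running time.

Throughout, $p$ is a constant and $\log$ is to base $2$. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides factors polynomial in $d$, $\log Q$ and $\log n$. Our hard instances have at most $(2Q)^d$ rows, and statements of tightness assume that this many are allowed.

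\subsection{Problem Definitions}

For the first three problems, each fixed query must be answered correctly with probability at least $2/3$.
\begin{itemize}
\item \textbf{$\ell_p$ frequency estimation}: given $C$ and $y$, return $f^C(y)$ up to an additive $\eps\|f^C\|_p$.
\item \textbf{$\ell_p$ heavy hitter listing}: given $C$, return $O(\phi^{-p})$ patterns that include every $y$ with $f^C(y)\ge\phi\|f^C\|_p$.
\item \textbf{$F_p$ estimation}: given $C$, return a value in $[F_p(C)/\Gamma,\ \Gamma F_p(C)]$, where $\Gamma$ is the approximation factor.
\item \textbf{$\ell_p$ sampling}: given $C$, return each $y$ with probability $(1\pm\eps)f^C(y)^p/F_p(C)$.
\end{itemize}
The heavy hitters problem of~\cite{CDW} also forbids reporting very light patterns. Our lower bound covers that version. Our upper bounds cover it only if an estimate of $\|f^C\|_p$ accompanies the query.

\subsection{Related Work}

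For one column set known in advance, CountSketch~\cite{CCF} solves $\ell_2$ frequency estimation in $\tilde O(\eps^{-2})$ space. For the full workload on binary data, the constants in the heavy hitters lower bound of~\cite{CDW} give an exponent of $N$ below $0.02$. Choosing, for each $|C|$, the cheaper of uniform sampling and separate sketches gives an upper bound of about $N^{0.453}$. We know of no better earlier bounds. Work on subcube heavy hitters~\cite{KMVX} and itemset sketches~\cite{LMTU} measures error against $n$, where uniform sampling suffices.

Our streaming algorithm belongs to the sample-and-hold family of Estan and Varghese~\cite{EV}. Jayaram, Woodruff and Zhou~\cite{JWZ} showed that this approach achieves $\ell_2$ error for a single frequency vector. We borrow from them the ideas of evicting samples separately at each scale and of taking a maximum over underestimates. Our weighting of column sets is inspired by multiplicative updates for online set cover~\cite{AAABN}, and uses dyadic time intervals as in strongly adaptive online learning~\cite{DGS}.

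The parameter in our bounds is the \emph{maximum diversity} of a metric space~\cite{LM}; on the Hamming cube its exponent is a cutoff rate in the sense of channel coding~\cite{Gal}. Our upper bound for $F_p$ is a covering bound for Lipschitz functions. General bounds of this type at the optimal scale are given by Aiyer et al.~\cite{AMMSW}. We use a direct argument modeled on greedy domination in tournaments.

\section{Contributions}

\subsection{Summary of Results}

Definition~\ref{def:div} assigns a number $S_p(\cV)$ to each workload. We prove the following.
\begin{itemize}
\item In Section~\ref{sec:lower} we show that for $p>1$ all four problems need $\Omega(S_p(\cV))$ bits at constant accuracy.
\item Section~\ref{sec:summary} gives summaries of size $\tilde O(\eps^{-p-1}S_p(\cV))$ for $\ell_p$ frequency estimation, for every $p>1$.
\item Section~\ref{sec:stream} contains the main result, a one-pass algorithm for $p=2$ with space $\tilde O(\eps^{-3}S_2(\cV))$. For the full workload and constant $\eps$, the one-pass complexity is therefore
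\[
\tilde\Theta\Big(\Big(\frac{2}{1+Q^{-1/2}}\Big)^{d}\Big).
\]
\item Section~\ref{sec:moments} treats $F_p$ for all $p\ge0$, $p\neq1$. On binary data, $O(d^3+\log n)$ bits give an $O(N^{|p-1|/8})$-approximation, and any smaller exponent needs $2^{\Omega(d)}$ bits. Over large alphabets, finding the optimal tradeoff is equivalent to finding the optimal rate of binary codes.
\end{itemize}
Table~\ref{tab} lists some values. The upper bounds of Sections~\ref{sec:summary} and~\ref{sec:moments} are for summaries; only Section~\ref{sec:stream} claims one pass.

\begin{table}[t]\centering
\caption{Optimal space $\tilde\Theta(N^{\sigma})$ for $\ell_p$ frequency estimation on binary data with the full workload, computed from Lemma~\ref{lem:values}.}\label{tab}
\begin{tabular}{lll}\toprule
$p$ & $\sigma$ & Attained by\\\midrule
$3/2$ & $0.120$ & summary\\
$2$ & $\log(4-2\sqrt2)\approx0.228$ & one-pass algorithm\\
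$3$ & $0.400$ & summary\\
$p\to\infty$ & $0.773$ & summary\\\bottomrule
\end{tabular}
\end{table}

\subsection{Coding Theory Definitions}

We view column sets as binary words. Let $M(d,\Delta)$ be the largest size of a binary code of length $d$ and minimum distance at least $\Delta$. We also need a smooth version of this count. Put
\[
b=Q^{|p-1|},\qquad K(C,C')=b^{-|C\triangle C'|/2}.
\]
For sets of equal size, $K(C,C')=b^{-|C\setminus C'|}$. For a nonnegative vector $u$, let $|u|$ be the sum of its entries.

\begin{definition}[Diversity]\label{def:div}
For a nonempty family $\cF\subseteq2^{[d]}$, let $D(\cF)=1/\min_\pi\pi^{\top}K\pi$, where $\pi$ ranges over probability distributions on $\cF$. For $p>1$, let
\[
S_p(\cV)=\max_{k:\,\cV_k\ne\emptyset}\ \min\big\{Q^{k(1-1/p)},\ D(\cV_k)\big\}.
\]
\end{definition}
Thus $1\le D(\cF)\le|\cF|$, and every $u\ge0$ supported on $\cF$ satisfies
\begin{equation}\label{eq:energy}
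|u|^2\le D(\cF)\cdot u^{\top}Ku .
\end{equation}

\begin{lemma}\label{lem:values}
Let $\cV$ be the full workload and $\beta=2/(1+b^{-1/2})$. Then $D(\cV)=\beta^d$ and
\[
D(\cV_k)=\binom dk\Big/\sum_j\binom kj\binom{d-k}{j}b^{-j}.
\]
If $1<p\le2$, then $\beta^d/(d+1)\le S_p(\cV)\le\beta^d$.
\end{lemma}

\begin{proof}
The matrix $K$ is a tensor power of a positive definite $2\times2$ matrix. If its restriction to $\cF$ has all row sums equal to $r$, write $\pi$ as the uniform distribution plus $v$. Then $\pi^\top K\pi=r/|\cF|+v^\top Kv$, so $D(\cF)=|\cF|/r$. This gives both formulas.

Clearly $D(\cV_k)\le D(\cV)$. For $k=\lceil d/2\rceil$, the family $\cV_k$ has at least $2^d/(d+1)$ members and row sums at most $(1+b^{-1/2})^d$, so $D(\cV_k)\ge\beta^d/(d+1)$. If $p\le2$, then also $Q^{k(1-1/p)}=b^{k/p}\ge b^{d/4}\ge\beta^d$, because $1+b^{-1/2}\ge2b^{-1/4}$.
\end{proof}

\subsection{Overview of Constructions}

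Rows that agree on $C$ fall into at most $Q^{|C'\setminus C|}$ cells of $C'$. A heavy cell of one projection therefore raises the norm of the others, by an amount that $K$ measures. The lower bound packs random cells until this interference becomes significant. Conversely, the interference limits how many disjoint heavy cells can exist, so a small sample represents all of them.

In one pass we must decide which sampled rows to keep before their cells become heavy. We score a sampled row by its collisions with later rows on a weighted family of column sets, and discard rows whose scores stall. Column sets with very large norms would give every row a high score, so we eliminate them using occasional sampled collisions. The weights must then be repaired. The main technical step is to do this so that every surviving query sees only $O(d^2)$ essential changes.

\section{Lower Bounds for $\ell_p$-Frequency Based Problems}\label{sec:lower}

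We use two known facts. In the \textsf{Index} problem Alice holds $T\subseteq[m]$ and Bob must decide whether his element $i$ lies in $T$. Any one-way protocol with success probability $2/3$ sends $\Omega(m)$ bits~\cite{KNR}. Rosenthal's inequality~\cite{Ros} states that for $p>1$ and independent nonnegative $Z_j$,
\begin{equation}\label{eq:ros}
\E\Big(\sum_jZ_j\Big)^p\le c_p\Big(\sum_j\E Z_j^p+\Big(\sum_j\E Z_j\Big)^p\Big),
\end{equation}
where $c_p$ depends only on $p$.

\begin{theorem}\label{thm:lower}
Fix constants $p>1$, $\eps,\phi\in(0,1)$ and $\Gamma\ge1$. For every alphabet and every workload with $S_p(\cV)$ above a sufficiently large constant, a summary for $\ell_p$ frequency estimation, heavy hitter listing, $F_p$ estimation or $\ell_p$ sampling needs $\Omega(S_p(\cV))$ bits.
\end{theorem}

\begin{proof}
Let $k$ attain the maximum in $S_p(\cV)$, and let $\pi$ attain $D(\cV_k)$. Put $m=\lfloor\gamma S_p(\cV)\rfloor$ for a small constant $\gamma\in(0,1)$. Independently for $i\in[m]$, draw $C_i\sim\pi$ and a uniform $y_i\in[Q]^{C_i}$. Let the block $B_i$ consist of the $L=Q^{d-k}$ words whose restriction to $C_i$ is $y_i$. Let $Lh_i$ be the frequency vector on $C_i$ of all the blocks other than $B_i$.

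Condition on $C_i$ and fix $y\in[Q]^{C_i}$. Then $h_i(y)=\sum_{j\ne i}Z_j$, where
\[
Z_j=Q^{-|C_i\setminus C_j|}\cdot\mathbf 1[\,y\text{ and }y_j\text{ agree on }C_i\cap C_j\,].
\]
The $Z_j$ are independent, with $\E Z_j=Q^{-k}$ and $\E Z_j^p=Q^{-k}\,\E K(C_i,C_j)$. Apply~\eqref{eq:ros}, sum over $y$ and average over $C_i$:
\[
\E\|h_i\|_p^p\le c_p\Big(\frac{m}{D(\cV_k)}+\frac{m^p}{Q^{k(p-1)}}\Big)\le2c_p\gamma .
\]
Call $i$ \emph{quiet} if $\|h_i\|_p\le\eta$, where $\eta>0$ is a small constant depending on $\eps,\phi,\Gamma$. Choose $\gamma$ so that each $i$ is quiet with probability at least $0.9$.

\medskip\noindent\textbf{Case 1: frequency and $F_p$ estimation.}
Fix an outcome with at least $m/2$ quiet indices. Alice holds a set $T$ of quiet indices and summarizes the blocks $B_j$, $j\in T$. Bob holds a quiet $i$. If $i\in T$, then $f^{C_i}(y_i)\ge L$ and $\|f^{C_i}\|_p\le(1+\eta)L$. If $i\notin T$, then $\|f^{C_i}\|_p\le\eta L$. A correct frequency estimate for $(C_i,y_i)$ is at least $(1-\eps(1+\eta))L$ in the first case and at most $(1+\eps)\eta L$ in the second. The values of $F_p(C_i)$ are at least $L^p$ and at most $(\eta L)^p$. For small $\eta$, either query solves \textsf{Index}.

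\medskip\noindent\textbf{Case 2: listing and sampling.}
Summarize all $m$ random blocks, and reveal the sets $C_i$ and any public coins to the decoder. If $i$ is quiet, then $f^{C_i}(y_i)\ge\|f^{C_i}\|_p/(1+\eta)$. Hence a random member of the list for $C_i$, or an $\ell_p$ sample, equals $y_i$ with probability at least a constant $c>0$. By Fano's inequality the summary carries at least $ck\log Q-1$ bits of information about $y_i$. This is at least $1$, since $Q^k\ge S_p(\cV)$ is large. Given the revealed data the $y_i$ are independent, so the summary carries at least $m$ bits.
\end{proof}

\noindent The instance has at most $mQ^{d-k}\le Q^d$ rows.

\section{$\ell_p$ Frequency Estimation via Filtered Sampling}\label{sec:summary}

Both upper bounds sample rows and then discard most of the sample. Let $\tau$ range over the $J=\lceil\log n\rceil+1$ values $1,2,4,\dots,2^{\lceil\log n\rceil}$, and put
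\[
\rho=\rho_\tau=\min\{1,\ 3J/(\eps^2\tau)\},\qquad\text{so that}\quad 1\le\rho\tau\le3J/\eps^2 .
\]

\begin{definition}[Filter]
Mark each row independently with probability $\rho$. Call $C\in\cV_k$ \emph{light} if $\|f^C\|_p\le\tau$. A \emph{$(k,\tau)$-filter} retains a subset of the marked rows such that, for each fixed cell of a light set, with probability at least $0.9$ it discards at most $\eps\rho\tau$ marked rows of that cell.
\end{definition}

The next lemma follows from Chebyshev's inequality and is proved in Appendix~\ref{app:filter}.

\begin{lemma}\label{lem:filter}
Given the rows retained by a $(k,\tau)$-filter for every $k$ and $\tau$, each $f^C(y)$ with $C\in\cV$ can be estimated within $7\eps\|f^C\|_p$ with probability at least $2/3$.
\end{lemma}

\begin{theorem}\label{thm:summary}
For every $p>1$, alphabet and workload, $\ell_p$ frequency estimation has a summary of $\tilde O(\eps^{-p-1}S_p(\cV))$ bits.
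\end{theorem}

\begin{proof}
Fix $k,\tau$ and let $a=\lceil\eps\tau\rceil$. While some cell of a light set has at least $a$ uncolored rows, color $a$ of them. This gives disjoint groups $P_1,\dots,P_m$, taken from light sets $C_1,\dots,C_m$, possibly with repeats. Afterwards each cell of a light set has fewer than $\eps\tau$ uncolored rows.

The group $P_j$ occupies at most $Q^{|C_i\setminus C_j|}$ cells of $C_i$. By~\eqref{eq:split} and the superadditivity of $t\mapsto t^p$,
\[
\tau^p\ge F_p(C_i)\ge a^p\sum_jK(C_i,C_j).
\]
Summing over $i$ and using~\eqref{eq:energy} gives $m\tau^p\ge a^pm^2/D(\cV_k)$. So the number $ma$ of colored rows is at most $\eps^{1-p}D(\cV_k)\tau$. If any light set exists,~\eqref{eq:split} also shows that the whole table has at most $Q^{k(1-1/p)}\tau$ rows. Hence $ma\le\eps^{1-p}S_p(\cV)\tau$.

Now run this coloring with $\eps/20$ in place of $\eps$, and retain the marked colored rows. By Markov's inequality, a fixed cell of a light set loses more than $\eps\rho\tau$ marked rows with probability at most $1/20$. The expected number retained is $O(\rho\tau\eps^{1-p}S_p(\cV))$. If the number exceeds $20$ times this bound, retain nothing. The result is a filter, and Lemma~\ref{lem:filter} completes the proof after rescaling $\eps$.
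\end{proof}

\section{$\ell_2$ Frequency Estimation in One Pass}\label{sec:stream}

\begin{theorem}\label{thm:main}
For every alphabet and workload, there is a one-pass algorithm for $\ell_2$ frequency estimation that uses $\tilde O(\eps^{-3}S_2(\cV))$ bits.
\end{theorem}

By Lemma~\ref{lem:filter} it suffices to build each $(k,\tau)$-filter in one pass. Fix $k$ and $\tau$, and write $\cF=\cV_k$ and $D=D(\cF)$. On $\cF$ we now have $K(C,C')=Q^{-|C'\setminus C|}$.

If a light set exists, the stream has at most $Q^{k/2}\tau$ rows. Retaining the first $10\rho\tau Q^{k/2}$ marked rows is therefore a filter, by Markov's inequality. It remains to give a filter that uses $\tilde O(\eps^{-3}D)$ bits, since we can then run the cheaper of the two.

\subsection{Covering a Shrinking Family}

A vector $w\ge0$ on $\cF$ \emph{covers} $C$ if $(Kw)(C)\ge1$. Suppose that families $\cF\supseteq\cG_1\supseteq\cG_2\supseteq\cdots$ are revealed in finitely many rounds, and that a learner must choose $w_j$ before seeing $\cG_j$. We say that $C$ is \emph{missed} in round $j$ if $C\in\cG_j$ and the restriction of $w_j$ to $\cG_j$ does not cover $C$.

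\begin{lemma}\label{lem:learner}
There is a deterministic learner with $w_1\le w_2\le\cdots$ and $|w_j|\le49dD$ that misses each set in at most $d$ rounds.
\end{lemma}

\begin{proof}
Start from $\theta_1=0$ and use $w_j(C)=2^{\lfloor\theta_j(C)\rfloor-d}$. Let $u_j$ be the restriction of $w_j$ to the sets missed in round $j$. Put $\theta_{j+1}=\theta_j+a_j$, where
\[
a_j(C)=\begin{cases}1&\text{if $C$ is missed in round $j$},\\ \min\{1,(Ku_j)(C)\}&\text{for all other }C\in\cG_j,\\ 0&\text{if }C\notin\cG_j.\end{cases}
\]
Since $K(C,C)=1$, a set missed in round $j$ has $w_j(C)<1$, and hence $\theta_j(C)<d$. Each miss adds $1$ to $\theta(C)$, so there are at most $d$ misses per set.

To bound the weight, let $\Phi_j=\sum_C2^{\theta_j(C)-d}$, so that $\Phi_j\ge|w_j|$ and $\Phi_1\le1$. The symmetry of $K$ and the definition of a miss give
\[
\sum_Cw_j(C)a_j(C)\le|u_j|+\sum_Cu_j(C)\sum_{C'\in\cG_j}K(C,C')w_j(C')\le2|u_j|.
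\]
As $2^a\le1+a$ on $[0,1]$ and $2^{\theta_j-d}\le2w_j$, we get $\Phi_{j+1}-\Phi_j\le4|u_j|$. So it suffices to prove that $\sum_j|u_j|\le12dD$.

Form a random set $T$ of rounds by including each independently with probability $1/(2d)$. Let $v_j(C)=u_j(C)$ if $j\in T$ and $\sum_{i\in T,\,i<j}a_i(C)<1$, and let $v_j(C)=0$ otherwise. For a set missed in round $j$, this sum has expectation $\theta_j(C)/(2d)<1/2$. By Markov's inequality, $\E|v_j|\ge|u_j|/(4d)$.

Suppose that $v_j(C)>0$. For $i\in T$ with $i<j$ we have $C\in\cG_i$ and $a_i(C)<1$, so $a_i(C)=(Ku_i)(C)\ge(Kv_i)(C)$. Hence $\sum_{i<j}(Kv_i)(C)<1$. Also $(Kv_j)(C)<1$, because $C$ is missed in round $j$. Therefore $v=\sum_jv_j$ satisfies
\[
v^\top Kv=\sum_jv_j^\top Kv_j+2\sum_j\sum_{i<j}v_j^\top Kv_i\le3|v|.
\]
By~\eqref{eq:energy}, $|v|\le3D$ for every choice of $T$. Taking expectations gives $\sum_j|u_j|\le12dD$.
\end{proof}

We need weights that stay in place while the rows of a cell arrive. Running the learner at every time scale provides them. Put
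\[
W=49d(d+1)D,\qquad P=2d(d+1).
\]

\begin{lemma}[Stable cover]\label{lem:stable}
Let $\cF=\cL_0\supsetneq\cL_1\supsetneq\cdots$ be revealed in stages. There is a deterministic rule that chooses, after seeing a nonempty $\cL_i$, a vector $\omega_i\ge0$ supported on $\cL_i$, such that:
\begin{enumerate}
\item[(a)] $\sum_C\max_i\omega_i(C)\le W$;
\item[(b)] if $C\in\cL_r$, then $\{0,\dots,r\}$ can be partitioned into at most $P$ intervals $I$ such that, for each of them, the pointwise minimum $\min_{i\in I}\omega_i$ covers $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty stage has index less than $2^d$. For $1\le\ell\le d$, run a learner whose $j$th round corresponds to the block of stages $[(j-1)2^\ell,j2^\ell)$, with $\cG_j=\cL_{j2^\ell-1}$. Its vector $w_j$ is known when the block begins and is used throughout the block.

Run one more learner, which is shown each $\cL_i$ in $d+1$ consecutive rounds, and use at stage $i$ its vector from the last of these rounds. No member of $\cL_i$ is missed in that round, since by monotonicity it would then be missed in all $d+1$.

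Let $\omega_i$ be the sum of these $d+1$ vectors, restricted to $\cL_i$. Part (a) follows from Lemma~\ref{lem:learner}. For (b), call a dyadic block contained in $\{0,\dots,r\}$ \emph{good} if it is a single stage or if $C$ is not missed in its round. Every good block has the covering property, and the maximal good blocks partition $\{0,\dots,r\}$. Unless it is all of $[0,2^d)$, a maximal good block is a child of a block that either is a miss for $C$ or contains both $r$ and $r+1$. Each of the $d$ scales has at most $d+1$ such blocks, so there are at most $2d(d+1)$ maximal good blocks.
\end{proof}

\subsection{From Covers to Filters}

The algorithm keeps a list of recorded agreement sets. After $i$ records it is in stage $i$, and $\cL_i$ is the family of \emph{live} sets, namely the $C\in\cF$ that are contained in no record. With $\omega_i$ from Lemma~\ref{lem:stable}, define the \emph{gain} of a set $E\subseteq[d]$ as
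\[
g_i(E)=\Big\lfloor2\sum_{C\subseteq E}\omega_i(C)\Big\rfloor .
\]
Because of the floor, recording a set of positive gain removes weight at least $1/2$. In particular the live family strictly shrinks, as Lemma~\ref{lem:stable} requires. The parameters are
\[
q=\frac1{100\rho\tau^2},\qquad\lambda=\lfloor\log(2Wn)\rfloor+1,\qquad B=\Big\lceil\frac{100}{\eps}\,(2000PW\rho\tau+\lambda)\Big\rceil .
\]
A stored row is either \emph{active} or \emph{pinned}. An active row has an integer score, and its \emph{level} is $\lfloor\log(\text{score})\rfloor$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 1: One-pass $(k,\tau)$-filter.} Step $t$, on arrival of $x_t$:
\begin{enumerate}
\item Mark row $t$ with probability $\rho$. If marked, it becomes active with score $0$.
\item For each active row $s\le t$ in increasing order, let $i$ be the current stage and add $g_i(E_{st})$ to the score of $s$. If this gain is positive, toss a coin $\zeta_{st}$ with heads probability $q$. On heads, record $E_{st}$ and pin $s$. If no set remains live, stop.
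\item Each active row $s$ whose level $j$ is new in this step tosses a coin $\xi_{sj}$ with heads probability $1/B$. For each level with a head, \emph{flush} the level by discarding all its active rows.
\end{enumerate}
At the end, retain the active and the pinned rows.}}
\medskip

While a set is live, $|\omega_i|\ge1$ by Lemma~\ref{lem:stable}(b). So each new active row gets a positive score from $E_{tt}=[d]$. Scores are at most $2Wn$, so there are at most $\lambda$ levels. We regard all marks and coins as independent variables drawn in advance.

\begin{lemma}\label{lem:budget}
At most $2W$ sets are recorded. If $j(\varphi)$ denotes the level of a flush $\varphi$, then
\[
\E\sum_\varphi2^{j(\varphi)}\le\frac{4W}{qB}.
\]
With probability at least $0.99$, there are never more than $O(\lambda B\log(100n\lambda))$ active rows.
\end{lemma}

\begin{proof}
A record of gain $g\ge1$ removes live sets of current weight at least $g/2$. Each set is removed at most once, so by Lemma~\ref{lem:stable}(a) the gains of all records sum to at most $2W$. This bounds their number. Each positive gain leads to a record with probability $q$, so the total $G$ of all gains awarded has $\E G\le2W/q$.

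A row tosses at most one coin per level, and the sum of $2^j$ over these levels is at most twice its last score. Hence $\E\sum_\varphi2^{j(\varphi)}\le2\,\E G/B\le4W/(qB)$.

Between steps, each active row of level $j$ has tossed a tail for that level since the last head for that level. Each level sees at most $n$ tosses. By a union bound, the probability that some level sees $\lceil B\ln(100n\lambda)\rceil$ consecutive tails is at most $0.01$.
\end{proof}

For the analysis, treat each unmarked row $s$ as a \emph{ghost}. From step $s$ onwards a ghost collects gains at its turn in line~2, but it tosses no coins. A row, marked or not, is \emph{lost} when it is active or a ghost and its level is flushed; it then takes no further part. Ghosts do not affect the run.

\begin{lemma}\label{lem:flush}
Let $R$ be a cell of $C\in\cF$. A flush of level $j$ that occurs while $C$ is live loses at most $5P2^j$ rows of $R$, ghosts included.
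\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stable}(b) to $C$ and the current stage. At most $P-1$ steps involve stages from more than one interval. For an interval $I$, let $U$ be the set of rows $t\in R$ lost in this flush for which step $t$ lies wholly within $I$. It suffices to show that $|U|\le2^{j+2}$.

Let $\omega=\min_{i\in I}\omega_i$ and $g(E)=\lfloor2\sum_{C'\subseteq E}\omega(C')\rfloor$. The rows of $U$ agree on $C$, so they occupy at most $Q^{|C'\setminus C|}$ cells of $C'$. Hence at least $K(C,C')|U|^2$ ordered pairs from $U$ agree on $C'$. Since $\omega$ covers $C$,
\[
\sum_{s,t\in U}g(E_{st})\ge2|U|^2\sum_{C'}K(C,C')\,\omega(C')-|U|^2\ge|U|^2 .
\]
For $s\le t$ in $U$, row $s$ was still collecting gains in step $t$, and received at least $g(E_{st})$. So the scores of the rows in $U$ sum to at least $|U|^2/2$. Each of these scores is below $2^{j+1}$, which gives $|U|\le2^{j+2}$.
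\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a light set $C$ and one of its cells $R$, so that $|R|\le\tau$.

\medskip\noindent\textbf{The query stays live.}
The set $C$ is removed only if $s$ is marked and $\zeta_{st}$ is heads for some pair with $C\subseteq E_{st}$. By~\eqref{eq:pairs} this has probability at most $\rho q\tau^2=0.01$.

\medskip\noindent\textbf{Few marked rows are lost.}
Let $\mathcal E_s$ be the event that row $s$ is lost while $C$ is live. By Lemmas~\ref{lem:budget} and~\ref{lem:flush},
\[
\sum_{s\in R}\prob(\mathcal E_s)\le\frac{20PW}{qB}=\frac{2000PW\rho\tau^2}{B}.
\]
Marking a row can change the run, so we compare two runs that differ only in the mark of $s$. Suppose that all the coins $\xi_{sj}$ are tails and that $\mathcal E_s$ occurs when $s$ is marked. Then $s$ caused no flush. It also made no record, since pinned rows are never lost. Until it was lost it therefore behaved exactly as a ghost, and $\mathcal E_s$ also occurs when $s$ is unmarked. The coins $\xi_{sj}$ are all tails except with probability at most $\lambda/B$, so
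\[
\prob(\mathcal E_s\mid s\text{ marked})\le\prob(\mathcal E_s)+\lambda/B .
\]
The expected number of marked rows of $R$ lost while $C$ is live is thus at most
\[
\rho\,\frac{2000PW\rho\tau^2+\lambda\tau}{B}\le\frac{\eps\rho\tau}{100}.
\]
By Markov's inequality this number exceeds $\eps\rho\tau$ with probability at most $0.01$.

\medskip\noindent\textbf{Concluding the proof.}
Abort if the bound on active rows in Lemma~\ref{lem:budget} is exceeded. The total failure probability is at most $0.03$, so Algorithm~1 is a filter. It stores $\tilde O(B+W)=\tilde O(\eps^{-3}D)$ rows, scores and records. The vectors $\omega_i$ are not stored; Appendix~\ref{app:work} shows how to evaluate gains from the records in $\tilde O(D)$ bits. Running the cheaper filter for each $k$ and $\tau$, and applying Lemma~\ref{lem:filter} with $\eps/7$, proves the theorem.
\end{proof}

\begin{corollary}\label{cor:tight}
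For constant $\eps,\phi\in(0,1)$, both $\ell_2$ frequency estimation and $\ell_2$ heavy hitter listing have one-pass complexity $\tilde\Theta(S_2(\cV))$. On binary data with the full workload this is $\tilde\Theta((4-2\sqrt2)^d)$. For every $p>1$, the two $\ell_p$ problems have optimal summary size $\tilde\Theta(S_p(\cV))$.
\end{corollary}

\begin{proof}
For estimation, combine Theorems~\ref{thm:lower}, \ref{thm:summary} and~\ref{thm:main} with Lemma~\ref{lem:values}. For listing, take medians of $O(d\log Q)$ independent copies with $\eps=\phi/4$. With probability $2/3$, all $(Q+1)^d$ pairs $(C,y)$ with $C\in\cV$ are then estimated correctly. Each heavy hitter has estimate at least $\frac34\phi\|f^C\|_p$. A pattern with so large an estimate has frequency at least $\frac12\phi\|f^C\|_p$, and there are at most $(2/\phi)^p$ of these. So the $\lfloor(2/\phi)^p\rfloor$ patterns with the largest estimates include all heavy hitters.
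\end{proof}

\section{$F_p$ Estimation via Adaptive Set Rounding}\label{sec:moments}

The algorithm of~\cite{CDW} rounds a query to a member of a fixed net. We keep the idea of rounding and let the net depend on the data. In this section $p\ge0$, $p\ne1$, the workload is full, and $\bar p=\max\{1,p\}$.

\begin{theorem}\label{thm:round}
For every integer $\Delta\ge1$, there is a deterministic summary of $O(d^2M(d,\Delta)+\log n)$ bits that gives a $b^{\Delta/4}$-approximation to $F_p(C)$ for all $C$.
\end{theorem}

\begin{proof}
Store the exact number $n\ge1$ of rows, and define $h$ by $F_p(C)=n^pQ^{(1-p)h(C)}$. It suffices to approximate $h$ within $\Delta/4$. We have $h(\emptyset)=0$, and by~\eqref{eq:split}, adding a column increases $h$ by an amount in $[0,1]$. Hence the slack
\[
\sigma(C',C)=h(C)-h(C')+|C'\setminus C|
\]
is nonnegative. Say that $C'$ \emph{represents} $C$ if $\sigma(C',C)\le(\Delta-1)/2$. Since
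\[
\sigma(C',C)+\sigma(C,C')=|C\triangle C'|,
\]
of any two sets at distance less than $\Delta$, one represents the other.

Write $M=M(d,\Delta)$. Take any $u$ sets and join those at distance less than $\Delta$. This graph has independence number at most $M$, so by Tur\'an's theorem it has at least $(u^2/M-u)/2$ edges. Each set also represents itself, so one of them represents at least $u/(2M)$ of the $u$ sets. Add it to the net, remove the sets it represents, and repeat. After $2dM$ choices at most $2^de^{-d}<1$ sets remain.

Store each chosen $C'$, together with $h(C')$ to within $1/4$. The maximum of $h(C')-|C'\setminus C|$ over the net lies in $[h(C)-(\Delta-1)/2,\ h(C)]$. Computing it from the stored values and adding $(\Delta-1)/4$ gives $h(C)$ within $\Delta/4$.
\end{proof}

The lower bound uses the subcubes of~\cite{CDW} (their \textsf{star} operation), placed on an optimal code.

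\begin{theorem}\label{thm:codes}
Let $\Delta,t,m\ge1$ be integers with $m\le M(d,\Delta+t)/(d+1)$ and $m^{\bar p}<b^{t/2}$. Any summary that gives a $b^{\Delta/4}$-approximation to $F_p$ needs $\Omega(m)$ bits.
\end{theorem}

\begin{proof}
From an optimal code of distance $\Delta+t$, take $m$ words $C_1,\dots,C_m$ of the most common weight $k$. If $p<1$, let $B_j$ consist of all words in $[Q]^d$ supported in $C_j$, and put $V=Q^k$. If $p>1$, let $B_j$ consist of all words that vanish on $C_j$, and put $V=Q^{p(d-k)}$. In both cases, the table $B_j$ alone has $F_p(C_i)=Vb^{-|C_i\setminus C_j|}$.

Alice summarizes the blocks $B_j$ with $j\in T$. If $i\in T$, then $F_p(C_i)\ge V$. If $i\notin T$, then subadditivity (for $p<1$) or the triangle inequality (for $p>1$) gives
\[
F_p(C_i)\le m^{\bar p}\,Vb^{-(\Delta+t)/2}<Vb^{-\Delta/2}.
\]
A $b^{\Delta/4}$-approximation separates these cases and so solves \textsf{Index}.
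\end{proof}

\begin{corollary}\label{cor:threshold}
Fix $Q$ and $p$. An $O(b^{d/8})$-approximation to $F_p$ has summaries of $O(d^3+\log n)$ bits. For each constant $\alpha\in(0,1/8)$, a $b^{\alpha d}$-approximation needs $2^{\Omega(d)}$ bits.
\end{corollary}

\begin{proof}
The Plotkin bound gives $M(d,\lceil d/2\rceil)\le2d$, and the Gilbert--Varshamov bound gives $M(d,\lceil\delta d\rceil)\ge2^{\Omega(d)}$ for constant $\delta<1/2$~\cite{MS}. Use the first in Theorem~\ref{thm:round}. Use the second in Theorem~\ref{thm:codes}, with $\Delta=\lceil4\alpha d\rceil$ and $t=\lceil(1/4-2\alpha)d\rceil$.
\end{proof}

\begin{corollary}\label{cor:codes}
Let $\Delta$ be odd, and let $Q$ be so large that $b\ge4^{\bar pd}$. The optimal size of a summary that gives a $b^{\Delta/4}$-approximation to $F_p$ lies between $\Omega(\lfloor M(d,\Delta)/(2d+2)\rfloor)$ and $O(d^2M(d,\Delta)+\log n)$.
\end{corollary}

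\begin{proof}
Keeping the codewords of the more common parity shows that $M(d,\Delta+1)\ge M(d,\Delta)/2$. Apply Theorem~\ref{thm:codes} with $t=1$; its second condition holds because $m<2^d$. The upper bound is Theorem~\ref{thm:round}.
\end{proof}

\medskip\noindent\textbf{Illustration of Bounds.}
For distinct counting on binary data within a factor $O(N^{1/8})$, the fixed net of~\cite{CDW} has about $N^{0.954}$ members, and can be maintained in one pass. The adaptive net has $O(d^2)$ members, and is built offline. For distinct counting with $Q=4^d$ and approximation factor $Q^{\alpha d}$, Corollary~\ref{cor:codes} identifies the exponent of $N$ with the optimal rate of binary codes of relative distance $4\alpha$. That rate remains unknown despite recent progress~\cite{AG,GJL}, so an explicit tradeoff valid for all alphabets would also settle this problem in coding theory.

\section{Concluding Remarks}

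The cost of supporting $\ell_2$ point queries on many projections is the diversity of the workload, capped by the cost of uniform sampling. Reading the data only once adds no more than polynomial factors. The second statement cannot extend to all $p$. On binary data a single column set already needs $\tilde\Omega(N^{1-2/p})$ bits in one pass~\cite{CKS}, and for $p\ge9$ this exceeds the summary size, which is $O(N^{0.773})$.

Several parts of the question in~\cite{CDW} remain open. We do not determine the one-pass exponent for $p\neq2$, or whether the threshold of Corollary~\ref{cor:threshold} can be reached in one pass. For constant-factor $F_p$ estimation and for $\ell_p$ sampling, Theorem~\ref{thm:lower} improves the lower bounds when $p>1$, but we have no matching upper bounds.

\begin{thebibliography}{99}\small
\bibitem{AMMSW} S. Aiyer, Y. Mansour, S. Moran, H. Shao and T. Waknine. Scale-sensitive shattering: Learnability and evaluability at optimal scale. arXiv:2605.13684, 2026.
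\bibitem{AAABN} N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder and J. Naor. The online set cover problem. \emph{STOC}, 2003.
\bibitem{AG} O. Alrabiah and V. Guruswami. Binary code rate bounds via classical--quantum channels. arXiv:2608.09347, 2026.
\bibitem{CKS} A. Chakrabarti, S. Khot and X. Sun. Near-optimal lower bounds on the multi-party communication complexity of set disjointness. \emph{CCC}, 2003.
\bibitem{CCF} M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. \emph{ICALP}, 2002.
\bibitem{CDW} G. Cormode, C. Dickens and D. P. Woodruff. Subspace exploration: Bounds on projected frequency estimation. \emph{PODS}, 2021. arXiv:2101.07546.
\bibitem{DGS} A. Daniely, A. Gonen and S. Shalev-Shwartz. Strongly adaptive online learning. \emph{ICML}, 2015.
\bibitem{EV} C. Estan and G. Varghese. New directions in traffic measurement and accounting. \emph{SIGCOMM}, 2002.
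\bibitem{Gal} R. G. Gallager. \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{GJL} W. Gay, F. G. Jeronimo and L. Liu. The honeycomb framework for code bounds. arXiv:2608.20287, 2026.
\bibitem{JWZ} R. Jayaram, D. P. Woodruff and S. Zhou. Streaming algorithms with few state changes. \emph{PODS}, 2024. arXiv:2406.06821.
\bibitem{KNR} I. Kremer, N. Nisan and D. Ron. On randomized one-round communication complexity. \emph{Computational Complexity} 8, 1999.
\bibitem{KMVX} B. Kveton, S. Muthukrishnan, H. T. Vu and Y. Xian. Finding subcube heavy hitters in analytics data streams. \emph{WWW}, 2018.
\bibitem{LM} T. Leinster and M. W. Meckes. Maximizing diversity in biology and beyond. \emph{Entropy} 18(3), 2016.
\bibitem{LMTU} E. Liberty, M. Mitzenmacher, J. Thaler and J. Ullman. Space lower bounds for itemset frequency sketches. \emph{PODS}, 2016.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
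\bibitem{Ros} H. P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.} 8, 1970.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Omitted Proof for Section~\ref{sec:summary}}\label{app:filter}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
We may assume that the table is nonempty. Let $f=f^C(y)$. In the $(|C|,\tau)$-filter, let $Y_\tau$ be the number of marked rows of the cell and $X_\tau\le Y_\tau$ the number retained. Return
\[
\hat f=\max_\tau\,(X_\tau/\rho_\tau-\eps\tau).
\]
If $\rho_\tau=1$, then $Y_\tau=f$. Otherwise Chebyshev's inequality gives
\[
\prob\big(|Y_\tau/\rho_\tau-f|>\eps(\tau+f)\big)\le\frac{f}{\rho_\tau\eps^2(\tau+f)^2}\le\frac1{4\rho_\tau\eps^2\tau}=\frac1{12J}.
\]
With probability at least $11/12$ there is no such deviation for any $\tau$, and then $\hat f\le f+\eps f$.

Let $\tau$ be the least scale with $\tau\ge\|f^C\|_p$, so that $\tau<2\|f^C\|_p$. With probability at least $0.9$ we have $X_\tau\ge Y_\tau-\eps\rho_\tau\tau$. When both events hold,
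\[
\hat f\ge f-\eps(\tau+f)-2\eps\tau\ge f-7\eps\|f^C\|_p .
\]
They hold together with probability at least $0.9-1/12>2/3$.
\end{proof}

\subsection{Omitted Proof for Section~\ref{sec:stream}}\label{app:work}

\begin{lemma}
Given the ordered list of records, any gain $g_i(E)$ can be computed in $O(d^2W\log Q)$ bits of working memory.
\end{lemma}

\begin{proof}
Membership in each $\cL_{i'}$ with $i'\le i$ is decided by scanning the list. In a learner, $\theta_{j+1}(C)$ is computed by a bounded number of nested loops over $\cF$, using membership tests and values of $\theta_j$. All the numbers involved are integer multiples of $(2Q)^{-d}$ and are $O(W)$, so they can be held exactly in $O(d\log Q)$ bits. Evaluate $\theta_j$ recursively, recomputing each value whenever it is needed. There are at most $2W+1$ stages, so the recursion has depth at most $(d+1)(2W+1)$, and each frame holds $O(d\log Q)$ bits. One further loop over the sets $C\subseteq E$ and the $d+1$ learners gives $g_i(E)$.
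\end{proof}

\end{document}
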